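\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{properties}[thm]{Properties}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KX}{\mathrm{KX}}
\newcommand{\Strg}{\mathrm{S}}
\newcommand{\HR}{\mathcal{HR}}
\newcommand{\Cz}{\mathrm{C}_0}
\newcommand{\Cb}{\mathrm{C}_{\mathrm b}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm c}}
\newcommand{\Roe}{\mathrm{C}^*}
\newcommand{\Loc}{\mathrm{C}^*_{\mathrm L}}
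\newcommand{\Locz}{\mathrm{C}^*_{\mathrm L,0}}
\newcommand{\Any}{\mathrm{C}^*_{?}}
\newcommand{\Kom}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{B}}
\newcommand{\Cor}{\mathfrak{c}^{\mathrm{red}}}
\newcommand{\Com}{\bar{\mathfrak{c}}^{\mathrm{red}}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\Flb}{\bar{\mathfrak{F}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\prp}{prop}

\title{Slant products on the Higson--Roe sequence\\ via asymptotically flat functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel, Wulff and Zeidler proved that the K-theory of the stable Higson corona acts on the Higson--Roe sequence by slant products. We give a short proof of their theorem. A cut-off lifts the co-assembly map to the K-theory of an algebra of asymptotically flat functions vanishing at infinity, and the slant product is multiplication by these functions. Bounded geometry enters through a single commutator estimate. The additional hypothesis of continuously bounded geometry becomes unnecessary. The argument also yields the equivariant slant products and the injectivity of external products with Higson-essential manifolds.
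\end{abstract}

\tableofcontents

\section{Introduction}

Every proper metric space $X$ has a \emph{Higson--Roe sequence} \cite{HR05}
\begin{equation}\label{eq:HR}
\cdots\to\K_{*+1}(\Roe X)\xrightarrow{\partial}\Strg_*(X)\to\K_*(X)\xrightarrow{\Ind}\K_*(\Roe X)\to\cdots,
\end{equation}
in which the analytic structure group $\Strg_*(X)$ compares locally finite K-homology with the K-theory of the Roe algebra. We write $\HR_*(X)$ for any one of these three groups. Emerson and Meyer \cite{EM06} found a dual of the index map, the \emph{coarse co-assembly map}
\[
\mu^*\colon\K_{1-*}(\Cor Y)\to\K^*(Y),
\]
where $\Cor Y$ is the reduced stable Higson corona of a proper metric space $Y$. Engel, Wulff and Zeidler \cite{EWZ} showed that the domain of $\mu^*$ acts on all of \eqref{eq:HR} by slant products. The aim of this paper is a simpler proof of that result.

\subsection{Slant products}

\begin{thm}[{compare \cite[Theorem~1.11]{EWZ}}]\label{thm:main}
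Let $X,Y$ be proper metric spaces and suppose that $Y$ has bounded geometry. Every $\theta\in\K_{1-q}(\Cor Y)$ determines homomorphisms $/\theta$ which make the diagram
\begin{equation}\label{eq:main}
\vcenter{\xymatrix@C=1.6em{
\Strg_p(X\times Y)\ar[r]\ar[d]^{/\theta}&\K_p(X\times Y)\ar[r]\ar[d]^{/\theta}&\K_p(\Roe(X\times Y))\ar[r]^-{\partial}\ar[d]^{/\theta}&\Strg_{p-1}(X\times Y)\ar[d]^{/\theta}\\
\Strg_{p-q}(X)\ar[r]&\K_{p-q}(X)\ar[r]&\K_{p-q}(\Roe X)\ar[r]^-{\partial}&\Strg_{p-1-q}(X)
}}
\end{equation}
commute and satisfy Properties~\ref{properties}. They are natural: if $\alpha\colon X\to X'$ and $\beta\colon Y\to Y'$ are continuous coarse maps and $Y'$ also has bounded geometry, then
\begin{equation}\label{eq:natural}
\alpha_*(x/\beta^*\theta')=(\alpha\times\beta)_*(x)/\theta'
\end{equation}
for $x\in\HR_*(X\times Y)$ and $\theta'\in\K_*(\Cor Y')$. For the Roe algebra, $\alpha$ and $\beta$ need not be continuous.
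\end{thm}

\begin{properties}\label{properties}\leavevmode
\begin{enumerate}
\item\label{p1} On $\K_p(X\times Y)$, the map $/\theta$ is the usual slant product with $\mu^*\theta\in\K^q(Y)$.
\item\label{p2} For $x\in\K_p(\Roe X)$ and $y\in\K_q(\Roe Y)$ we have $(x\times y)/\theta=\langle y,\theta\rangle\,x$, where $\langle y,\theta\rangle\in\Z$ is the Emerson--Meyer pairing up to the conventional sign $(-1)^q$. For $x$ in $\K_p(X)$ or $\Strg_p(X)$ and $y\in\K_q(Y)$ we have $(x\times y)/\theta=\langle y,\mu^*\theta\rangle\,x$.
\item\label{p3} Let $\mathsf b\in\K_{1-n}(\Cor\R^n)$ be the Bott class, normalized by $\langle[\Dirac_{\R^n}],\mu^*\mathsf b\rangle=1$. Then $/\mathsf b\colon\HR_{p+n}(X\times\R^n)\to\HR_p(X)$ is the $n$-fold suspension isomorphism.
\item\label{p4} There is a slant product $/\theta\colon\KX_p(X\times Y)\to\KX_{p-q}(X)$ on coarse K-homology. The coarsification map $\mathrm c\colon\K_*\to\KX_*$ and the assembly map $\mu\colon\KX_*\to\K_*(\Roe-)$ commute with $/\theta$. Moreover, $/\theta$ equals the coarsified slant product with $\mu^*\theta\in\KX^q(Y)$.
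\end{enumerate}
\end{properties}

In \cite{EWZ}, Property~\ref{p1} requires $Y$ to have \emph{continuously} bounded geometry, a condition on all small scales. Here it does not. The products themselves are the same as in \cite{EWZ}, see Remark~\ref{rem:same}.

The idea is as follows. The usual slant product is induced by $T\otimes a\mapsto Ta$, where $T=(T_t)$ lies in the localization algebra of $X\times Y$ and $a\in\Cz(Y,\Kom)$. This formula is multiplicative only in the limit $t\to\infty$, whereas the index map is evaluation at $t=1$. Now replace $a$ by a family $(a_s)$ whose variation tends to zero uniformly on $Y$. Then the formula is multiplicative in the limit $s\to\infty$, \emph{for all $t$ at once}, and so it acts on the whole sequence \eqref{eq:HR}. Such families form a $\Roe$-algebra $\Fl Y$, and a cut-off (Lemma~\ref{lem:flat}) gives a canonical factorization
\[
\mu^*\colon\K_{1-q}(\Cor Y)\xrightarrow{\ \delta\ }\K_{-q}(\Fl Y)\xrightarrow{\ s=1\ }\K^q(Y).
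\]
We define $x/\theta$ by multiplying $x$ with $\delta\theta$.

\subsection{Equivariant slant products and injectivity}

Group actions require no further estimate, and Theorem~\ref{thm:equiv} recovers the equivariant slant products of \cite[Theorem~1.15]{EWZ}. Corollary~\ref{cor:inj} then gives their injectivity theorem for Higson-essential manifolds \cite[Theorem~1.5]{EWZ}, again with bounded geometry in place of continuously bounded geometry. The results of \cite{EWZ} on $\gamma$-elements, amenability and K\"unneth formulas are not revisited.

\subsection{Relation to earlier work}

The construction in \cite{EWZ} multiplies operators by functions that do not vanish at infinity. The results lie outside the Roe and localization algebras of $X$. One therefore introduces three larger algebras, shows that commutators are locally compact, passes to quotients and returns by boundary maps. Three separate estimates are needed: for the construction, for Property~\ref{p1} and for naturality \cite[Lemma~4.5, Proposition~4.17, Theorem~4.28]{EWZ}. The later papers \cite{WZ25,Eng26} use this construction. Bunke and Ludewig \cite{BL24} obtain slant products with classes on the ordinary Higson corona, and most of their formal properties, from general pairings in coarse homotopy theory.

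We take the boundary map first, on functions alone, before any operator appears. The larger algebras, their quotients and the local compactness of commutators are then not needed. Diagram \eqref{eq:main} is induced by one morphism of short exact sequences, with no signs to adjust. Property~\ref{p1} amounts to setting $s=1$. The remaining estimate, Lemma~\ref{lem:comm}, serves for both the construction and naturality.

Several ingredients are known. The matrix estimate in Lemma~\ref{lem:comm} is of the kind used throughout \cite[Section~4]{EWZ}, and a cut-off which makes the variation small everywhere occurs in the proof of naturality there. We also take from \cite{EWZ} the module $\tilde H_X$, the description of the usual slant product by the map $\Upsilon$, the change of metric in Section~\ref{sec:natural}, and the formal deductions of \ref{p3}, \ref{p4} and Corollary~\ref{cor:inj}. All of these are proved below. Trading an extension for an asymptotic morphism is an idea of Connes and Higson \cite{CH90}. Pairing indices with almost flat bundles goes back to \cite{GL83,CGM90}, and Lipschitz-controlled versions appear in \cite{WXY21,GY22}. Our contribution is the extension \eqref{eq:flat} and the observation that the whole theorem follows from it.

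\section{External products and asymptotic morphisms}\label{sec:prelim}

This section fixes notation and states the standard facts we use. None of them involves coronas or bounded geometry. All spaces are non-empty proper metric spaces, and products carry the maximum metric. Tensor products of $\Roe$-algebras are maximal, so they preserve exact sequences. The external product $\boxtimes$ in K-theory obeys the sign rule \cite[Section~4.7]{HR00}
\begin{equation}\label{eq:sign}
\partial(x\boxtimes y)=\partial x\boxtimes y,\qquad\partial(y\boxtimes x)=(-1)^{\deg y}\,y\boxtimes\partial x.
\end{equation}

\subsection{The Higson--Roe sequence}

An \emph{$X$-module} $H_X$ is a separable Hilbert space with a non-degenerate representation of $\Cz(X)$. It is \emph{ample} if no non-zero function acts compactly. The Roe algebra $\Roe X$ is the closure of the locally compact operators of finite propagation on an ample module. The localization algebra $\Loc X$ is the closure of the bounded, uniformly continuous families $(T_t)_{t\ge1}$ in $\Roe X$ with $\prp(T_t)$ finite and tending to $0$. Evaluation at $t=1$ gives an extension
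\begin{equation}\label{eq:ses}
0\to\Locz X\to\Loc X\to\Roe X\to0,
\end{equation}
whose K-theory sequence is \eqref{eq:HR}. We write $\Any X$ for any of these three algebras.

Let $\alpha\colon X\to X'$ be uniformly continuous and coarse, and view $H_X$ as an $X'$-module through $\alpha$. A uniformly continuous family of isometries $V_t\colon H_X\to H_{X'}$ \emph{covers} $\alpha$ if the propagation of $V_t$ on the $X'$-module $H_X\oplus H_{X'}$ is finite and tends to $0$. The map $\alpha_*$ on \eqref{eq:HR} is induced by $\Ad_V$ for any such family. This functoriality extends to continuous coarse maps. On $\K_*(\Roe X)$ it extends to closeness classes of coarse maps, and on $\K_*(X)$ to proper homotopy classes of proper continuous maps. See \cite{QR10} and \cite[Chapters~4--6]{WY20}.

\subsection{External products and suspension}

Pointwise tensor products on $H_X\otimes H_Y$ define $*$-homomorphisms
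\[
m\colon\Roe X\otimes\Roe Y\to\Roe(X\times Y),\qquad m\colon\Loc X\otimes\Loc Y\to\Loc(X\times Y),
\]
and the second maps $\Locz X\otimes\Loc Y$ into $\Locz(X\times Y)$. The \emph{external product} is $x\times y=m_*(x\boxtimes y)$. If $x\in\K_*(\Roe X)$ and $y\in\K_*(Y)$, then $x\times y$ means $x\times\Ind y$.

The elements supported near the half-spaces $X\times\R_\pm$ form two ideals of $\Any(X\times\R)$. Their Mayer--Vietoris boundary $\partial_{\mathrm{MV}}\colon\HR_{p+1}(X\times\R)\to\HR_p(X)$ is an isomorphism, and $\partial_{\mathrm{MV}}[\Dirac_\R]=1\in\K_0(\pt)$; see \cite{HRY93} and \cite[Section~5]{Zei16}. As $\R$ is the right-hand factor, the \emph{suspension isomorphism} carries the sign dictated by \eqref{eq:sign}: it is $\sigma=(-1)^p\partial_{\mathrm{MV}}$. The map $m$ respects the half-space ideals, so naturality of $\partial_{\mathrm{MV}}$ gives $\sigma(x\times[\Dirac_\R])=x$, as in \cite[Theorem~5.5]{Zei16}. By iteration,
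\begin{equation}\label{eq:susp}
\sigma^n(x\times[\Dirac_{\R^n}])=x.
\end{equation}

\subsection{Asymptotic morphisms}

For a $\Roe$-algebra $B$ put $\fT B=\Cb([1,\infty),B)$, $\fT_0B=\Cz([1,\infty),B)$ and $\fA B=\fT B/\fT_0B$. Let $e_s\colon\fT B\to B$ be evaluation at $s$. An \emph{asymptotic morphism} $\varphi\colon A\dashrightarrow B$ is a $*$-homomorphism $A\to\fA B$ \cite{CH90,GHT00}. Since $\fT_0B$ is contractible, it induces
\[
\varphi_*\colon\K_*(A)\to\K_*(\fA B)\xleftarrow{\ \cong\ }\K_*(\fT B)\xrightarrow{(e_1)_*}\K_*(B).
\]
This is compatible with composition by $*$-homomorphisms on either side. We recall three more properties.

\begin{lem}\label{lem:asy}\leavevmode
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $\varphi$ is given by a pointwise continuous family of $*$-homomorphisms $\varphi_s$, then $\varphi_*=(\varphi_1)_*$.
\item Asymptotic morphisms between the terms of two extensions which commute with the inclusions and quotient maps induce a map of long exact sequences.
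\item For every $\Roe$-algebra $D$, we have $(\id_D\otimes\varphi)_*(x\boxtimes y)=x\boxtimes\varphi_*y$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $\varphi$ lifts to $\fT B$. For (b), the functors $\fT$ and $\fT_0$ preserve surjections, because piecewise linear paths are dense and can be lifted. So they are exact, and hence so is $\fA$. Each arrow defining $\varphi_*$ thus comes from a morphism of extensions. For (c), the canonical map $D\otimes\fT B\to\fT(D\otimes B)$ commutes with $e_1$ and descends to the map $D\otimes\fA B\to\fA(D\otimes B)$ which defines $\id_D\otimes\varphi$. Now use naturality of $\boxtimes$.
\end{proof}

If $(T_t)$ is a bounded family of operators on an $X$-module with $\prp(T_t)\to0$, then
\begin{equation}\label{eq:scalar}
\lim_{t\to\infty}\|[T_t,g]\|=0\qquad\text{for all }g\in\Cz(X)
\end{equation}
by \cite[Proposition~4.1]{QR10}.\footnote{For real $g$, let $E_k$ be the projection of $g^{-1}[k\epsilon,(k+1)\epsilon)$. For large $t$, uniform continuity gives $E_kT_tE_l=0$ whenever $|k-l|\ge2$. Hence $\|[T_t,\sum_k k\epsilon E_k]\|\le2\epsilon\|T_t\|$ and $\|[T_t,g]\|\le4\epsilon\|T_t\|$.}
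So $T\otimes g\mapsto(T_tg)_t$ is an asymptotic morphism $\varepsilon_X\colon\Loc X\otimes\Cz(X)\dashrightarrow\Kom(H_X)$. By \cite[Section~4]{QR10}, the identification of $\K_*(\Loc X)$ with K-homology is the isomorphism
\[
\Delta_X\colon\K_*(\Loc X)\to E_*(\Cz(X),\C),\qquad x\mapsto[\varepsilon_X]\circ(x\boxtimes\id_{\Cz(X)}).
\]
The \emph{usual slant product} of $x\in\K_p(X\times Y)$ and $\eta\in\K^q(Y)=\K_{-q}(\Cz(Y))$ is defined by
\[
\Delta_X(x/\eta)=\Delta_{X\times Y}(x)\circ(\id_{\Cz(X)}\boxtimes\eta).
\]
For $X=\pt$ and $p=q$ it is the pairing $\langle x,\eta\rangle\in\Z$.

\section{Slant products}\label{sec:slant}

Let $\Kom=\Kom(\ell^2)$. For $f\colon Y\to\Lin(\ell^2)$ put
\[
\Var_Rf(y)=\sup_{d(y,y')\le R}\|f(y)-f(y')\|,\qquad v_R(f)=\sup_{y\in Y}\Var_Rf(y).
\]
The algebra $\Com Y$ consists of the bounded continuous $f$ such that $\Var_Rf$ vanishes at infinity for every $R$ and all differences $f(y)-f(y')$ are compact. The corona $\Cor Y$ is defined by the extension
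\begin{equation}\label{eq:corona}
0\to\Cz(Y,\Kom)\to\Com Y\to\Cor Y\to0,
\end{equation}
whose boundary map is $\mu^*$. This extension is contravariant for continuous coarse maps, and $\Cor Y$ is so for closeness classes of coarse maps \cite{EM06}.

The space $Y$ has \emph{bounded geometry} if there are $r>0$ and points $y_i\in Y$ such that the balls $B_r(y_i)$ cover $Y$ and, for each $R$, every closed $R$-ball contains at most $K_R<\infty$ of the $y_i$. This property is invariant under coarse equivalence.

\subsection{Construction of the slant products}

\begin{defn}
A bounded, norm continuous family $(f_s)_{s\ge1}$ in $\Com Y$ is \emph{asymptotically flat} if $\lim_{s\to\infty}v_R(f_s)=0$ for every $R$. Let $\Flb Y$ consist of the asymptotically flat families for which the class $[f_s]\in\Cor Y$ is independent of $s$. Let $\Fl Y\subset\Flb Y$ consist of those for which this class is zero, that is, $f_s\in\Cz(Y,\Kom)$ for all $s$.
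\end{defn}

Both are $\Roe$-algebras, since $v_R(f)\le2\|f\|$ and $v_R(fg)\le v_R(f)\|g\|+\|f\|v_R(g)$.

\begin{lem}\label{lem:flat}
The following sequence is exact and is natural for continuous coarse maps:
\begin{equation}\label{eq:flat}
0\to\Fl Y\to\Flb Y\to\Cor Y\to0.
\end{equation}
Its boundary map $\delta\colon\K_{1-q}(\Cor Y)\to\K_{-q}(\Fl Y)$ satisfies $(e_1)_*\circ\delta=\mu^*$.
\end{lem}

\begin{proof}
For exactness we only need surjectivity. Fix $o\in Y$ and a $1$-Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Given $f\in\Com Y$, put
\[
f_s(y)=f(o)+\chi\bigl(d(y,o)/s\bigr)\,\bigl(f(y)-f(o)\bigr).
\]
This family is bounded and norm continuous. The function $f-f_s$ has compact support and values in $\Kom$, so $[f_s]=[f]$. Finally,
\[
v_R(f_s)\le\sup_{d(y,o)\ge s}\Var_Rf(y)+\frac{2R\|f\|}{s}\longrightarrow0.
\]
If $\beta$ is coarse, then for each $R$ there is $R'$ with $v_R(f\circ\beta)\le v_{R'}(f)$ for all $f$. This gives naturality. The last claim holds because $e_1$ maps \eqref{eq:flat} to \eqref{eq:corona} and induces the identity on $\Cor Y$.
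\end{proof}

From now on $Y$ has bounded geometry. Let $\mathcal H$ be any $Y$-module. Bounded continuous functions $Y\to\Lin(\ell^2)$ are multipliers of $\Cz(Y,\Kom)$, so they act on $\mathcal H\otimes\ell^2$. We write $T$ for $T\otimes1$ if $T\in\Lin(\mathcal H)$.

\begin{lem}\label{lem:comm}
Let $(T_t)_{t\ge1}$ be a bounded, norm continuous family of finite propagation operators on $\mathcal H$ with $\limsup_{t\to\infty}\prp(T_t)<\infty$. Then every $(f_s)\in\Flb Y$ satisfies
\[
\lim_{s\to\infty}\ \sup_{t\ge1}\|[T_t,f_s]\|=0.
\]
\end{lem}

\begin{proof}
Partition $Y$ into Borel sets $Z_i\subset B_r(y_i)$, with projections $P_i\in\Lin(\mathcal H)$. For $f\in\Com Y$, the operator $f'=\sum_iP_i\otimes f(y_i)$ satisfies $\|f-f'\|\le v_r(f)$. Let $T\in\Lin(\mathcal H)$ and $R\ge\prp(T)+2r$. The matrix entry
\[
P_i[T,f']P_j=P_iTP_j\otimes\bigl(f(y_j)-f(y_i)\bigr)
\]
vanishes unless $d(y_i,y_j)\le R$, and then its norm is at most $\|T\|v_R(f)$. Each row and each column has at most $K_R$ non-zero entries. The Cauchy--Schwarz inequality gives $\|[T,f']\|\le K_R\|T\|v_R(f)$, whence
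\[
\|[T,f]\|\le(K_R+2)\,\|T\|\,v_R(f).
\]
So $[T_t,f_s]\to0$ for each $t$, and uniformly on some interval $[t_0,\infty)$ where the propagation is bounded. The convergence is also uniform on $[1,t_0]$, because the functions $t\mapsto[T_t,f_s]$ are equicontinuous.
\end{proof}

Fix ample modules $H_X$ and $H_Y$; for $X=\pt$ we also allow $H_X=\C$. We form $\Any(X\times Y)$ on $H_X\otimes H_Y$. We form the target $\Any X$ of the slant product on the ample $X$-module $\tilde H_X=H_X\otimes H_Y\otimes\ell^2$. Note that $H_X\otimes H_Y$ is a module over $X$ and over $Y$ separately, and that propagation over either factor is at most propagation over $X\times Y$.

\begin{lem}\label{lem:phi}
If $T\in\Any(X\times Y)$ and $a\in\Cz(Y,\Kom)$, then $Ta\in\Any X$. There is an asymptotic morphism
\[
\varphi\colon\Any(X\times Y)\otimes\Fl Y\dashrightarrow\Any X,\qquad T\otimes(a_s)\mapsto(Ta_s)_{s\ge1}.
\]
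\end{lem}

\begin{proof}
Consider the Roe algebra first. By density we may assume that $T$ has finite propagation and $a=g\otimes k$ with $g\in\Cz(Y)$, $k\in\Kom$. Since $a$ commutes with $\Cz(X)$, we have $\prp(Ta)\le\prp(T)$. For $h\in\Cc(X)$, the operator $Tah=T(h\otimes g)\otimes k$ is compact. So is $hTa=hTah'$, where $h'\in\Cc(X)$ equals $1$ on a sufficiently large ball. Thus $Ta\in\Roe X$. Applying this for each $t$ proves the first claim for $\Loc$ and $\Locz$.

The path $s\mapsto Ta_s$ is bounded and continuous. By Lemma~\ref{lem:comm} and density, $\|[T,a_s]\|\to0$ for every $T\in\Any(X\times Y)$. So the formula defines a $*$-homomorphism from the algebraic tensor product to $\fA(\Any X)$, and this extends to the maximal tensor product.
\end{proof}

\begin{defn}\label{defn:slant}
The \emph{slant product} of $x\in\HR_p(X\times Y)$ and $\theta\in\K_{1-q}(\Cor Y)$ is
\[
x/\theta=\varphi_*(x\boxtimes\delta\theta)\in\HR_{p-q}(X).
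\]
\end{defn}

The rest of this section proves Theorem~\ref{thm:main} for these products.

\subsection{Compatibility with the Higson--Roe sequence}

\begin{prop}\label{prop:diagram}
Diagram \eqref{eq:main} commutes.
\end{prop}

\begin{proof}
Tensor the extension \eqref{eq:ses} for $X\times Y$ with $\Fl Y$. By \eqref{eq:sign}, $-\boxtimes\delta\theta$ is a map of long exact sequences. The three asymptotic morphisms $\varphi$ are given by one formula, pointwise in $t$, so they commute with the maps in \eqref{eq:ses}. Apply Lemma~\ref{lem:asy}(b).
\end{proof}

\subsection{The slant product on K-homology}

\begin{prop}\label{prop:khom}
For all $x\in\K_p(X\times Y)$ we have $x/\theta=x/\mu^*\theta$.
\end{prop}

\begin{proof}
Let $\pi\colon\Loc X\to Q$ be the quotient by the contractible ideal $\Cz([1,\infty),\Roe X)$. By \eqref{eq:scalar}, applied over $Y$, we have $[T_t,a]\to0$ as $t\to\infty$ for $T\in\Loc(X\times Y)$ and $a\in\Cz(Y)\otimes\Kom$. So there is a $*$-homomorphism
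\[
\Upsilon\colon\Loc(X\times Y)\otimes\Cz(Y,\Kom)\to Q,\qquad T\otimes a\mapsto\pi(Ta).
\]
Now $\pi\circ\varphi$ is given by the continuous family of $*$-homomorphisms $\Upsilon\circ(\id\otimes e_s)$. Lemmas~\ref{lem:asy}(a) and~\ref{lem:flat} yield
\begin{equation}\label{eq:upsilon}
\pi_*(x/\theta)=\Upsilon_*\bigl(x\boxtimes(e_1)_*\delta\theta\bigr)=\Upsilon_*(x\boxtimes\mu^*\theta).
\end{equation}
The asymptotic morphism $\varepsilon_X$ factors through $Q\otimes\Cz(X)$. It sends $\Upsilon(T\otimes g\otimes k)\otimes h$ to $(T_t(h\otimes g)\otimes k)_t$. Hence $\varepsilon_X\circ(\Upsilon\otimes\id)=\varepsilon_{X\times Y}\otimes\id_\Kom$ up to the order of the tensor factors, and \eqref{eq:upsilon} gives
\[
\Delta_X(x/\theta)=[\varepsilon_{X\times Y}]\circ(x\boxtimes\id_{\Cz(X)}\boxtimes\mu^*\theta)=\Delta_{X\times Y}(x)\circ(\id_{\Cz(X)}\boxtimes\mu^*\theta).\qedhere
\]
\end{proof}

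\subsection{Composing slant and external products}

Take $X=\pt$ and $H_X=\C$ in Definition~\ref{defn:slant}, and write $\varphi^{\pt}$ for the asymptotic morphism in this case. For $y$ in $\K_q(Y)$ or $\K_q(\Roe Y)$ we obtain an integer $\langle y,\theta\rangle=y/\theta$.

The Emerson--Meyer pairing \cite[Section~6]{EM06} of $y\in\K_q(\Roe Y)$ and $\theta$ is the integer $\partial\Psi_*(y\boxtimes\theta)$, where $\tilde H=H_Y\otimes\ell^2$ and\footnote{One may also set up this pairing on a discrete net in $Y$. By Proposition~\ref{prop:natural}, this does not affect the comparison below.}
\[
\Psi\colon\Roe Y\otimes\Cor Y\to\Lin(\tilde H)/\Kom(\tilde H),\qquad T\otimes[f]\mapsto[Tf].
\]

\begin{prop}\label{prop:cross}
Properties~\ref{p2} and~\ref{p3} hold.
\end{prop}

\begin{proof}
The identity $(S\otimes T)a_s=S\otimes(Ta_s)$ says that $\varphi\circ(m\otimes\id)=m\circ(\id\otimes\varphi^{\pt})$. By Lemma~\ref{lem:asy}(c), in all three cases
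\begin{equation}\label{eq:cross}
(x\times y)/\theta=x\times(y/\theta)=\langle y,\theta\rangle\,x.
\end{equation}
For $y\in\K_q(Y)$, Proposition~\ref{prop:khom} gives $\langle y,\theta\rangle=\langle y,\mu^*\theta\rangle$.

Let $y\in\K_q(\Roe Y)$. By Lemma~\ref{lem:comm}, $T\otimes(f_s)\mapsto(Tf_s)$ is an asymptotic morphism $\Roe Y\otimes\Flb Y\dashrightarrow\Lin(\tilde H)$. On the ideal $\Roe Y\otimes\Fl Y$ it is $\varphi^{\pt}$, with values in $\Kom(\tilde H)$. On the quotient it induces the constant family $\Psi$. By Lemma~\ref{lem:asy}(a),(b) and \eqref{eq:sign},
\[
\partial\Psi_*(y\boxtimes\theta)=\varphi^{\pt}_*\partial(y\boxtimes\theta)=(-1)^q\varphi^{\pt}_*(y\boxtimes\delta\theta)=(-1)^q\langle y,\theta\rangle.
\]
This proves \ref{p2}. In particular, $/\mathsf b$ is a left inverse of $-\times[\Dirac_{\R^n}]$. By \eqref{eq:susp}, the latter is the inverse of the isomorphism $\sigma^n$. This proves \ref{p3}.
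\end{proof}

\begin{rem}\label{rem:same}
The product in \cite[Definitions~4.7 and~4.9]{EWZ} is $(-1)^p\partial\Psi_*(x\boxtimes\theta)$. There $\Psi(T\otimes[f])=[Tf]$ takes values in $\mathcal E/\Any X$, where $\mathcal E$ is an algebra that contains all $Tf$ and has $\Any X$ as an ideal. The preceding computation, with $\mathcal E$ in place of $\Lin(\tilde H)$, shows that this product equals ours.
\end{rem}

\subsection{Naturality}\label{sec:natural}

\begin{prop}\label{prop:natural}
Formula \eqref{eq:natural} holds in the generality stated in Theorem~\ref{thm:main}. In particular, the slant products are independent of the chosen modules.
\end{prop}

\begin{proof}
Suppose first that $\alpha$ and $\beta$ are uniformly continuous, with covering families $V$ and $W$. Then $U=V\otimes W$ covers $\alpha\times\beta$, and as a family of maps $\tilde H_X\to\tilde H_{X'}$ it covers $\alpha$. For $T\in\Any(X\times Y)$ and $(a_s)\in\Fl Y'$ we have
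\[
\|UT(\beta^*a_s)U^*-UTU^*a_s\|\le\|T\|\,\sup_t\|(\beta^*a_s)W_t^*-W_t^*a_s\|.
\]
This tends to $0$ by Lemma~\ref{lem:comm}, applied to $W^*$ on the $Y'$-module $H_Y\oplus H_{Y'}$. Thus $\Ad_U\circ\varphi\circ(\id\otimes\beta^*)=\varphi\circ(\Ad_U\otimes\id)$. Since $\delta$ is natural, \eqref{eq:natural} follows.

The other cases are formal. Suppose that $x=(\iota\times\kappa)_*x''$ and that \eqref{eq:natural} is known for the pairs $(\iota,\kappa)$ and $(\alpha\iota,\beta\kappa)$. Then
\[
\alpha_*(x/\beta^*\theta')=\alpha_*\iota_*(x''/\kappa^*\beta^*\theta')=(\alpha\iota\times\beta\kappa)_*(x'')/\theta'=(\alpha\times\beta)_*(x)/\theta'.
\]
For continuous coarse $\alpha,\beta$, let $\iota,\kappa$ be the projections of their graphs onto $X,Y$. Then $\iota,\kappa,\alpha\iota,\beta\kappa$ are Lipschitz and coarse. The map $\iota\times\kappa$ is a homeomorphism and a coarse equivalence. So it induces isomorphisms on $\K_*$ and $\K_*(\Roe-)$, and on $\Strg_*$ by the five lemma.

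For arbitrary coarse $\alpha,\beta$, let $\iota,\kappa$ be inclusions of closed, discrete, coarsely dense subsets. Then all four maps are continuous, and $\iota\times\kappa$ induces an isomorphism on $\K_*(\Roe-)$.
\end{proof}

\subsection{The coarsified slant product}

We recall the terms used in Property~\ref{p4}. Let $P_RX$, $R\ge2$, be the Rips complex of a discrete net in $X$. Its points are the probability measures on the net whose support has diameter at most $R$. We use maximal $1$-separated sets as nets in $X$ and $Y$, and their product in $X\times Y$. The complex $P_RX$ carries a proper metric for which the inclusion of the vertices is a coarse equivalence. A partition of unity subordinate to the unit balls around the net defines a continuous coarse equivalence $c_X\colon X\to P_RX$.

Then $\KX_*(X)=\varinjlim_R\K_*(P_RX)$, the map $\mathrm c$ is induced by $c_X$, and $\mu=(c_X)_*^{-1}\circ\Ind$. Let $\theta_R\in\K_{1-q}(\Cor P_RY)$ be the class with $c_Y^*\theta_R=\theta$. The class $\mu^*\theta\in\KX^q(Y)$ restricts to $\mu^*\theta_R\in\K^q(P_RY)$ for each $R$ \cite[Section~4]{EM06}.

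Product measures define a map $j\colon P_RX\times P_RY\to P_R(X\times Y)$, and we may take $c_{X\times Y}=j\circ(c_X\times c_Y)$. Taking marginals is a left inverse of $j$. It is also a proper homotopy inverse, because a measure and the product of its marginals lie in a common simplex. Hence
\[
\KX_p(X\times Y)=\varinjlim_R\K_p(P_RX\times P_RY).
\]
The coarsified slant product with a class in $\KX^q(Y)$ is, by definition, the colimit of the usual slant products with its restrictions to the $P_RY$.

\begin{prop}
Property~\ref{p4} holds.
\end{prop}

\begin{proof}
Represent $x\in\KX_p(X\times Y)$ by $x_R\in\K_p(P_RX\times P_RY)$, and let $x/\theta$ be the class of $x_R/\theta_R$. Naturality for the inclusions of Rips complexes shows that this is well defined. Naturality for $(c_X,c_Y)$ shows that it commutes with $\mathrm c$. Together with Proposition~\ref{prop:diagram}, it also gives
\[
(c_X)_*\bigl(\mu(x)/\theta\bigr)=\Ind(x_R)/\theta_R=\Ind(x_R/\theta_R)=(c_X)_*\,\mu(x/\theta).
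\]
Finally, $x_R/\theta_R=x_R/\mu^*\theta_R$ by Proposition~\ref{prop:khom}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Equivariant slant products}

Let countable discrete groups $G$ and $H$ act properly and isometrically on $X$ and $Y$. The algebras $\mathrm C^*_{G,?}X$, their K-groups $\HR^G_*(X)$, functoriality and external products are defined as in Section~\ref{sec:prelim}, using invariant operators on ample equivariant modules \cite[Chapters~4--6]{WY20}.

Let $\rtimes$ be an exact crossed product functor \cite{BGW16}, for example the maximal one, or the reduced one if $H$ is exact. Since the action is proper, $\Cz(Y,\Kom)\rtimes H$ is the maximal crossed product in any case \cite[Remark~3.4.16]{Ech17}. It therefore acts on $H_Y\otimes\ell^2$, and hence on $\tilde H_X$. Put $\K^q_H(Y)=\K_{-q}(\Cz(Y,\Kom)\rtimes H)$. Applying $\rtimes H$ to \eqref{eq:corona} gives the boundary map $\mu_H^*\colon\K_{1-q}(\Cor Y\rtimes H)\to\K^q_H(Y)$. As in \cite{EWZ}, the slant product of $x\in\K_p^{G\times H}(X\times Y)$ with $\eta\in\K^q_H(Y)$ is defined by $\pi_*(x/\eta)=\Upsilon_*(x\boxtimes\eta)$, where $\Upsilon(T\otimes b)=\pi(Tb)$.

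\begin{thm}\label{thm:equiv}
Let $Y$ have bounded geometry. Every $\theta\in\K_{1-q}(\Cor Y\rtimes H)$ determines slant products
\[
/\theta\colon\HR_p^{G\times H}(X\times Y)\to\HR^G_{p-q}(X)
\]
which form a map of Higson--Roe sequences. They satisfy \eqref{eq:natural} for equivariant maps, they satisfy \eqref{eq:cross}, and on K-homology $x/\theta=x/\mu_H^*\theta$.
\end{thm}

\begin{proof}
The extension \eqref{eq:flat} is $H$-equivariant by naturality. Applying $\rtimes H$ gives a boundary map
\[
\delta_H\colon\K_{1-q}(\Cor Y\rtimes H)\to\K_{-q}(\Fl Y\rtimes H),\qquad(e_1)_*\circ\delta_H=\mu_H^*.
\]
The evaluations $e_s$ turn each $b\in\Fl Y\rtimes H$ into a family of operators $b_s$ on $\tilde H_X$ with $\|b_s\|\le\|b\|$. Elements $b=au_h$ with $a\in\Fl Y$ and $h\in H$ span a dense subspace, and for them $b_s=a_su_h$. In particular, $s\mapsto b_s$ is always continuous.

The unitary $u_h$ commutes with $\Cz(X)$, with $G$ and with every $T\in\mathrm C^*_{G\times H,?}(X\times Y)$. So the proof of Lemma~\ref{lem:phi} gives $Ta_su_h\in\mathrm C^*_{G,?}X$, and $[T,a_su_h]=[T,a_s]u_h$. Consequently $\Upsilon$ is a $*$-homomorphism, and $T\otimes b\mapsto(Tb_s)$ is an asymptotic morphism
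\[
\varphi\colon\mathrm C^*_{G\times H,?}(X\times Y)\otimes(\Fl Y\rtimes H)\dashrightarrow\mathrm C^*_{G,?}X.
\]
Put $x/\theta=\varphi_*(x\boxtimes\delta_H\theta)$. The proofs of Proposition~\ref{prop:diagram}, of \eqref{eq:upsilon} and of \eqref{eq:cross} use only the formula for $\varphi$, so they apply unchanged.

In the proof of Proposition~\ref{prop:natural}, choose $V$ and $W$ equivariant. Then $U$ intertwines the unitaries $u_h$, and the estimate is the same. Graphs of equivariant maps are invariant. Invariant closed, discrete, coarsely dense subsets arise as preimages of maximal $1$-separated sets in the orbit spaces.
\end{proof}

\section{Injectivity of external products}

Following \cite{EWZ}, a complete spin$^{\mathrm c}$-manifold $Y$ of dimension $n$ is \emph{Higson-essential} if $\langle[\Dirac_Y],\mu^*\theta\rangle=1$ for some $\theta\in\K_{1-n}(\Cor Y)$. It is \emph{rationally} Higson-essential if this number can be made non-zero.

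\begin{cor}\label{cor:inj}
Let $Y$ be \textup{(}rationally\textup{)} Higson-essential and of bounded geometry as a metric space. Let $G$ and $H$ act on $X$ and $Y$ as above, with $H$ preserving the spin$^{\mathrm c}$-structure. Then
\[
\HR^G_*(X)\to\HR^{G\times H}_{*+n}(X\times Y),\qquad x\mapsto x\times[\Dirac_Y],
\]
is \textup{(}rationally\textup{)} split-injective.
\end{cor}

\begin{proof}
Forgetting $H$-invariance takes $x\times[\Dirac_Y]$ to the product of $x$ with the non-equivariant fundamental class. Now apply $/\theta$ from Theorem~\ref{thm:equiv}, with the trivial group acting on $Y$. By \eqref{eq:cross} and Proposition~\ref{prop:khom}, the result is $\langle[\Dirac_Y],\mu^*\theta\rangle\,x$.
\end{proof}

\end{document}
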